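\documentclass[11pt]{amsart}
\usepackage{hyperref,amssymb}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\def\cent#1#2{{\bf C}_{{#1}}({{#2}})}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Problem}

\begin{document}
\title[Almost all cubic vertex-transitive graphs are GRRs]{Almost all cubic vertex-transitive graphs are graphical regular representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost all connected cubic vertex-transitive graphs of order at most $n$ are Cayley graphs whose full automorphism group is regular. The proportion of exceptions is at most $n^{-c\log n}$ for some $c>0$, and the same is true among bipartite graphs. This settles the cubic case of two conjectures of Poto\v{c}nik, Spiga and Verret: the fixed-valency versions of the McKay--Praeger conjecture and of the Babai--Godsil--Imrich--Lov\'asz conjecture.
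\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
Graphs in this paper are finite, simple and connected, and logarithms are to the base $2$. A graph $\Sigma$ is a \textit{Cayley graph} if some subgroup of $\Aut(\Sigma)$ is regular on the vertices. It is a \textit{GRR} (\textit{graphical regular representation}) if $\Aut(\Sigma)$ is itself regular. Two questions have guided the enumeration of these graphs:
\begin{itemize}
\item are almost all Cayley graphs GRRs?
\item are almost all vertex-transitive graphs Cayley graphs?
\end{itemize}
Positive answers were conjectured by Babai, Godsil, Imrich and Lov\'asz (see~\cite{BG}) and by McKay and Praeger~\cite{MP}, respectively. The first conjecture, which excludes abelian and generalised dicyclic groups, was proved by Xia and Zheng~\cite{XZ}, after Morris and Spiga~\cite{MS} had dealt with digraphs. The second was proved recently by Su and Xia~\cite{SX}. Du, Feng and Spiga~\cite{DFS} began the corresponding study of bipartite graphs.

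These results concern populations dominated by graphs of large valency, and they give no information when the valency is fixed. Let $VT_d(n)$, $CAY_d(n)$ and $GRR_d(n)$ be the numbers of isomorphism classes of $d$-valent vertex-transitive graphs, Cayley graphs and GRRs of order at most $n$. Poto\v{c}nik, Spiga and Verret~\cite[Conjectures~1.5 and~1.6]{PSV} conjectured that, for $d\ge3$, both $CAY_d(n)/VT_d(n)$ and $GRR_d(n)/CAY_d(n)$ tend to $1$. For $d=3$ they showed that all three functions are $n^{\Theta(\log n)}$, and that $\log GRR_3(n)\ge(1/24-o(1))(\log n)^2$. The order of growth cannot decide the conjectures, because even the cubic $5$-arc-transitive graphs number $n^{\Theta(\log n)}$, see~\cite{CP,PSV}. One has to compare the constants in the exponents, and this is what we do.

\begin{theorem}\label{thrm:upper}
There is a constant $c>0$ such that, for all large $n$, the number of cubic vertex-transitive graphs of order at most $n$ that are not $\mathrm{GRR}$s is at most $2^{(\frac14-c)(\log n)^2}$.
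\end{theorem}

\begin{theorem}\label{thrm:lower}
The number of bipartite cubic $\mathrm{GRR}$s of order at most $n$ is at least $2^{(\frac14-o(1))(\log n)^2}$.
\end{theorem}

Together these give both conjectures in valency $3$.

\begin{corollary}\label{cor:main}
There is a constant $c>0$ such that, for all large $n$,
$$\frac{CAY_3(n)}{VT_3(n)}\ge\frac{GRR_3(n)}{VT_3(n)}\ge 1-n^{-c\log n}.$$
The same bound holds for the proportion of $\mathrm{GRR}$s among the bipartite cubic vertex-transitive graphs of order at most $n$.
\end{corollary}

We count normal subgroups of the relevant amalgams one chief factor at a time, following Mann~\cite{Mann} and Lubotzky~\cite{Lub}. The closest earlier estimates with explicit constants are for $p$-groups, and are due to Jaikin-Zapirain~\cite{Jaikin} and to Poto\v{c}nik, Spiga and Verret~\cite{PSV}. As in those two papers, our lower bound (Section~\ref{s:lower}) comes from counting submodules of a large abelian section.

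The upper bound has three parts. Section~\ref{s:normal} refines the chief factor method until it gives the constant $1/4$. Section~\ref{s:gap} shows that a non-trivial vertex-stabiliser of $2$-power order lowers this constant, when graphs are counted by the order of their automorphism group. Since the vertex-stabiliser can be almost as large as the graph, this is not yet enough, and Section~\ref{s:graphs} passes from the order of the group to the order of the graph. The proof depends on the classification of finite simple groups. It does not treat larger valencies, and we make no attempt to estimate $c$.

\begin{question}{\rm Determine the best constant $c$ in Theorem~\ref{thrm:upper}.}\end{question}

\section{Preliminary facts}\label{s:prelim}
The \textit{rank} of a finite group is the least $r$ such that every subgroup is $r$-generated. For a module $W$, we write $W^g$ for the fixed space of $g$ and $[W,g]$ for the image of $g-1$. We use the following results.
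\begin{enumerate}
\item\label{f:simple} A non-abelian finite simple group $S$ is $2$-generated, and there are at most two of any given order. Its Schur multiplier $M(S)$ has rank at most $2$ and order $|S|^{o(1)}$. Moreover $|S|_2<|S|^{1/2}$, see~\cite{KLST}.
\item\label{f:GKKL} For such $S$ and every $S$-module $W$ over a field, $\dim H^2(S,W)\le 17.5\dim W$ \cite[Theorem~B]{GKKL}.
\item\label{f:rank} The rank of the Schur multiplier of a finite $p$-group, and hence of any finite group, is bounded in terms of the rank of the group~\cite{LM}. The rank of $\mathrm{GL}_w(\Z/p^e\Z)$ is bounded in terms of $p$ and $w$.
\item\label{f:LP} A finite irreducible linear group of degree $\delta$ in characteristic $2$ has a normal subgroup, of index bounded in terms of $\delta$, with no composition factor of order $2$. This follows from~\cite[Theorem~0.2]{LP}.
\item\label{f:PSV} With finitely many exceptions, a cubic vertex-transitive graph of order at most $n$ has vertex-stabilisers of order at most $\max(48,n)$ or is a split Praeger--Xu graph \cite[Corollary~4]{PSV2}. There are $O(n\log n)$ graphs of the latter kind, and they contain $4$-cycles.
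\item\label{f:DM} Every cubic arc-transitive graph of order $n$ is the quotient of the cubic tree by a normal subgroup of index at most $48n$ in one of seven arc-transitive groups with finite stabilisers. Each of these groups contains an edge-reversing element of order dividing $4$, see~\cite{CL,DM}.
\end{enumerate}

Let $\Gamma\to\Delta$ be a homomorphism of $d$-generated groups whose image has index at most $d$. In this section, implied constants depend only on $d$. The group $\Gamma$ acts by conjugation on the normal subgroups of $\Delta$. Let $A$ be a finite $\Gamma$-module. A normal subgroup $L$ of $\Delta$ is \textit{$A$-central} if each of its elements is the image of an element of $\Gamma$ centralising $A$.

Suppose that $L$ is $A$-central, that $L'\le L$ is normal of finite index in $\Delta$, and put $X=L/L'$. Let $\cE(X,A)$ be the group, under Baer sum, of classes of central extensions of $X$ by $A$ equipped with a compatible action of $\Gamma$. Forgetting the action gives an exact sequence
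\begin{equation}\label{eq:E}
0\to H^1(\Gamma,\Hom(X,A))\to\cE(X,A)\to H^2(X,A)^\Gamma.
\end{equation}
The \textit{symbol} of $\psi\in\Hom_\Gamma(L',A)$ is the class of $(L\times A)/\{(u,\psi(u)^{-1})\mid u\in L'\}$. It is trivial exactly when $\psi$ extends to an element of $\Hom_\Gamma(L,A)$. Thus symbols embed the cokernel of the restriction map
\begin{equation}\label{eq:res}
\Hom_\Gamma(L,A)\to\Hom_\Gamma(L',A)
\end{equation}
in $\cE(X,A)$.

For any normal subgroup $L$ of finite index in $\Delta$, let $\rho(L)$ be the supremum of the ratios $\dim\Hom_\Delta(L,W)/\dim W$ over the finite irreducible $\Delta/L$-modules $W$. Then $|\Hom_\Delta(L,A)|\le|A|^{\rho(L)}$ for every finite $\Delta/L$-module $A$.

\begin{lemma}\label{l:crude}
With the notation above, let $A$ be a $p$-group of rank $w$.
\begin{enumerate}
\item[(a)] The cokernel of~\eqref{eq:res} has rank at most $Cw$, where $C$ depends only on $d$ and the rank of $X$.
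\item[(b)] Let $X$ be a chief factor of $\Delta$. The cokernel has order $|X|^{O(w)}$, and is trivial if $p\nmid|X|$. If $X=S^m$ is non-abelian, it has rank $O(w)$ and order at most $|M(S)|^{O(w)}$.
\item[(c)] If $W$ is a finite irreducible $\Delta$-module, and $R$ is a normal subgroup of finite index in $\Delta$ that lies in the image of $\Gamma$ and acts non-trivially on $W$, then $\dim\Hom_\Gamma(\cent RW,W)=O(\dim W)$.
\item[(d)] For normal subgroups $R'\le R$ of finite index, $\rho(R')\le\rho(R)+O(\log|R:R'|)$. The error term can be replaced by $O(1)$ if $R/R'$ is a non-abelian chief factor, and in general by a function of $d$ and the rank of $R/R'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from~\eqref{eq:E}, universal coefficients and Fact~\eqref{f:rank}.

In (b), if $X$ is abelian, then it is generated by $d$ elements as a $\Gamma$-module. So there are $|X|^{O(w)}$ invariant commutator maps $X\times X\to A$, and the same bound holds for $\mathrm{Ext}(X,A)$ and for the first term of~\eqref{eq:E}. If $X=S^m$, then $\cE(X,A)$ embeds in $\Hom_\Gamma(M(S)^m,A)$, and $\Gamma$ has at most $d$ orbits on the factors.

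For (c), let $Q$ be the image of $\Gamma$ in $\Delta/\cent RW$. By the five-term exact sequence it suffices to bound $H^2(Q,W)$. Choose a minimal normal subgroup $Z$ of $\Delta/\cent RW$ inside $R/\cent RW$. Then $W$ is a semisimple $Z$-module with $W^Z=0$. If $Z$ is abelian, its order is coprime to $|W|$ and its cohomology vanishes. Otherwise, the K\"unneth formula and Facts~\eqref{f:simple} and~\eqref{f:GKKL} show that $H^1(Z,W)$ and $H^2(Z,W)$ have dimension $O(\dim W)$. Now apply the Lyndon--Hochschild--Serre spectral sequence.

For (d), apply (a) and (b) between $\cent RW$ and $R'$, using (c) when $\cent RW\ne R$.
\end{proof}

Distinct non-abelian factors in a chief series have distinct centralisers, so only boundedly many of them have any given order. Hence, in a quotient of $\Delta$ of order $2^{O(k)}$, the non-abelian chief factors $S^m$ satisfy
\begin{equation}\label{eq:nonab}
\sum(1+\log|M(S)|)=o(k).
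\end{equation}

\section{Existence of many bipartite cubic Cayley graphs}\label{s:lower}
\begin{proposition}\label{p:lower}
There are at least $2^{(\frac14-o(1))(\log n)^2}$ bipartite cubic Cayley graphs of order at most $n$.
\end{proposition}
\begin{proof}
Let $\Gamma=\langle y,t\mid y^2\rangle$. Fix $l$, and let $m$ be large. Let $V=V_1\oplus\dots\oplus V_l$, where the $V_i$ are copies of the free $\F_2\langle y\rangle$-module of dimension $2m$. Let $t$ act so that $t-1$ maps $V_i$ into $V_{i+1}\oplus\dots\oplus V_l$, the component $V_i\to V_{i+1}$ being the identity. There are $2^{2m^2(l-1)(l-2)}$ ways to do this. An isomorphism between two of these modules commutes with $y$ and preserves each $V(t-1)^i=V_{i+1}\oplus\dots\oplus V_l$, and there are at most $2^{m^2l(l+1)}$ such maps. We thus obtain at least $2^{m^2(l^2-7l)}$ non-isomorphic $\Gamma$-modules, each generated by $2m$ elements.

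All of them are modules for one finite $2$-group $Q$, a quotient of $\Gamma$ by a term of its lower exponent-$2$ central series that depends only on $l$. As $\Gamma$ is residually a finite $2$-group, we may assume that $\Cay(Q,\{y,t,t^{-1}\})$ is cubic and bipartite of girth at least $5$. In particular $y$ is not central in $Q$.

Let $C$ be cyclic of the least odd order with $|Q|(|C|-1)\ge32m$. Map $\Gamma$ onto $Q\times C$ by sending $t$ to a generator of $C$. The kernel $L$ is free of rank $|Q||C|/2+1$. Put $M=L^2$ and $R=L/M$, so that $|\Gamma:M|\le2^{17m}$. The action on the Bass--Serre tree shows that $R$ is the kernel of
$$\F_2[Q\times C]\to\F_2[\langle y\rangle\backslash(Q\times C)],\qquad g\mapsto\langle y\rangle tg-\langle y\rangle g.$$
Extend scalars to $\overline\F_2$, and let $\chi\ne1$ be a character of $C$. On the $\chi$-component, left multiplication by $t-1$ is invertible. Therefore $R_\chi\cong(1+y)\overline\F_2Q$, the permutation module of $Q$ on the cosets of $\langle y\rangle$. Since $y$ is not central, $Q$ has at least $|Q|/8$ regular orbits on ordered pairs of cosets. The summands $R_\chi\otimes R_{\chi^{-1}}$ now show that $\wedge^2R$ contains a free $\F_2Q$-module of rank $2m$ centralised by $C$.

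This free module is injective over $\F_2[Q\times C]$, and $\wedge^2R$ embeds in $M/[M,L]M^2$. So $M$ maps $\Gamma$-equivariantly onto $(\F_2Q)^{2m}$, and hence onto each $V$. This yields at least $2^{m^2(l^2-7l)}$ normal subgroups $N\le L$ of index at most $2^{(2l+17)m}$.

The graphs $\Sigma=\Cay(\Gamma/N,\{y,t,t^{-1}\})$ are cubic and bipartite of girth at least $5$. Each isomorphism class arises from at most $|\Aut(\Sigma)|^2$ subgroups $N$, and this is $n^{O(1)}$ by Fact~\eqref{f:PSV}. Take $m=\lfloor(\log n)/(2l+17)\rfloor$, let $n\to\infty$, and then let $l\to\infty$.
\end{proof}

\section{Asymptotic enumeration of normal subgroups}\label{s:normal}
Fix a finitely generated group $\Delta_0$. A \textit{chart} is a homomorphism from a free product of cyclic groups $\Gamma=\langle y\rangle*\langle t\rangle$ onto a subgroup of finite index in $\Delta_0$. Its \textit{type} is the pair of orders of $y$ and $t$ in $\Gamma$. For the prime $2$ we use charts of type $(2,\infty)$ or $(3,3)$, and for odd primes a chart of type $(4,\infty)$. Note that a chart of type $(2,\infty)$ provides one of type $(4,\infty)$. We fix finitely many charts, covering all primes.

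Let $k$ be a large integer, let $\Delta$ be a quotient of $\Delta_0$, and let $M$ be a normal subgroup of $\Delta$ of index at most $2^{3k}$. We assume one of the following.
\begin{enumerate}
\item[(M1)] $\rho(M)$ is at most a fixed constant. We then set $\rho_0=0$.
\item[(M2)] $\Delta_0=\langle y,t\mid y^2\rangle$, with the obvious charts, and the normal closure of $y$ in $\Delta/M$ is abelian. We then set $\rho_0=\rho(M)$.
\end{enumerate}
For $\kappa\le k$, let $\mathcal N(\kappa)$ be the set of normal subgroups $N$ of $\Delta$ with $N\le M$ and $|M:N|\le2^\kappa$.

\begin{proposition}\label{p:normal}
The following hold, uniformly in $\Delta$ and $M$, as $k\to\infty$.
\begin{enumerate}
\item[(a)] If there is a chart of type $(2,\infty)$, then $\log|\mathcal N(\kappa)|\le\rho_0\kappa+\kappa^2/4+o(k^2)$.
\item[(b)] If there are charts of types $(3,3)$ and $(4,\infty)$, and {\rm(M1)} holds, then $\log|\mathcal N(k)|\le0.24k^2+o(k^2)$.
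\end{enumerate}
\end{proposition}

Let $B$ be a large constant. From now on the constants in $O(\cdot)$ depend only on $\Delta_0$ and the charts. A \textit{bounded} quantity may also depend on $B$ and on the constant in (M1), and $o(\cdot)$ refers to $k\to\infty$ with $B$ fixed.

\subsection{Lifting modules}
Let $W$ be an $\F_p\Delta_0$-module of dimension $w$. When $p=2$ and $y$ is an involution, a \textit{splitting} of $W$ is a decomposition $W=W_*\oplus W_-\oplus W_+$ into $\langle y\rangle$-modules, with $W_*$ free and $W_\pm$ trivial. We put $w_0=\dim[W,y]$ and $w_\pm=\dim W_\pm$, so that $w=2w_0+w_-+w_+$.

Call $W$ \textit{small} if $p,w\le B$. For each small $W$ and each chart used for $p$, fix a \textit{lift}: a $\Gamma$-module $A\cong(\Z/p^{k+2}\Z)^w$ whose $p$-torsion submodule is $W$. Lifts exist because the two generators can be lifted separately. In type $(2,\infty)$ we fix one lift $A=A_*\oplus A_-\oplus A_+$ for each splitting, with $y$ inverting $A_-$ and centralising $A_+$. If $W$ is not small, put $A=W$ and $A_\pm=W_\pm$. Lifts spare us the count of power relations, much as in the bound of Gasch\"utz, Neub\"user and Yen~\cite{GNY} for the Schur multiplier.

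Let $B'$ be a constant, sufficiently large in terms of $B$. In each chart $\Gamma$, and also in $\Gamma=\Delta_0$, intersect the kernels of the lifts with all normal subgroups of index at most $B'$. Let $K$ be the largest normal subgroup of $\Delta$ lying in the images of all these intersections. Then $K$ is $A$-central for every lift $A$, and $\Delta/K$ is finite of bounded rank by Fact~\eqref{f:rank}.

\begin{lemma}\label{l:top}
For $N\in\mathcal N(k)$ there are normal subgroups $N\le M_1\le M_0\le M$ such that:
\begin{enumerate}
\item[(a)] $M/M_0$ has bounded rank and $M_0=(M_0\cap K)N$;
\item[(b)] for every lift $A$, at most $2^{k/B}$ elements of $p\Hom_\Gamma(M_0\cap K,A)$ vanish on $N\cap K$;
\item[(c)] $M_0/M_1$ has boundedly many composition factors of order $2$, and $M_1$ centralises every $2$-chief factor $X$ of $\Delta$ in $M_0/N$ that has dimension at most $B$ over $\End_\Delta(X)$.
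\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $p\Hom_\Gamma(M\cap K,A)$ has bounded rank. Under (M1), Lemma~\ref{l:crude}(d) and Frobenius reciprocity bound the rank of $\Hom_\Gamma(M\cap K,A)$ itself.

Under (M2), let $R/M$ be the normal closure of $y$. Then $X=(R\cap K)/(M\cap K)$ is a cyclic $\F_2\langle t\rangle$-module, and $\Hom_\Gamma(R\cap K,A)$ has bounded rank because $\Delta/(R\cap K)$ does. For $p$ odd we are done. For $p=2$, the group $H^2(X,A)$ has exponent at most $2$. The symbols vanishing in it lie in $H^1(Q,\Hom(X,W))$, where $Q$ is the image of $\Gamma$ in $\Delta/(R\cap K)\times\Aut(A)$. Now $Q$ has bounded rank, and has a normal subgroup $Z$ centralising $X$ with $Q=Z\langle t\rangle$. So this cohomology group has dimension at most
$$\dim\Hom_{\langle t\rangle}(X,W^Z)+\dim\Hom_{\langle t\rangle}(X,H^1(Z,W)),$$
which is bounded. The assertion follows.

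Start with $L=M\cap K$. If more than $2^{k/B}$ elements of some $p\Hom_\Gamma(L,A)$ vanish on $N\cap K$, replace $L$ by the core in $\Delta$ of their common kernel. This removes a section of bounded rank and of order at least $2^{k/B^2}$. By Lemma~\ref{l:crude}(a), the groups $p\Hom_\Gamma(L,A)$ still have bounded rank. The process stops after at most $B^2$ steps, and $M_0=LN$ satisfies (a) and (b). Finally, let $M_1$ be the common centraliser in $M_0$ of the factors in (c), and use Fact~\eqref{f:LP} together with the fact that $\Delta$ has boundedly many subgroups of any given index.
\end{proof}

\subsection{The cost of a step}
For $N\in\mathcal N(k)$ choose a $\Delta$-chief series $M=N_0>N_1>\dots>N$ through $M_0$ and $M_1$. We count the $N$ by counting the choices for $N_{j+1}$, given the previous terms.

If $X=N_j/N_{j+1}$ is non-abelian, then $N_{j+1}=N_j\cap\cent\Delta X$ is determined by a homomorphism $\Delta\to\Aut(X)$. This gives $|X|^{O(\log k)}$ choices. Otherwise $N_{j+1}$ is the kernel of some $\varphi\in\Hom_\Delta(N_j,W)$, with $W$ an irreducible $\Delta/N_j$-module. The number of such modules of order $2^b$ is at most $\min(2^{4k},2^{O(b^2)})\le2^{O(b\sqrt k)}$.

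The \textit{cost} of an abelian step is the logarithm of the number of remaining choices: those for $\varphi$ and, where applicable, for an auxiliary subspace $W_0$ introduced below. We record in advance the orders of the factors, the positions of $M_0$ and $M_1$, and for each step the chart used, $\dim W_0$, and the cost rounded up. There are $2^{O(k\log k)}$ such records. Hence
\begin{equation}\label{eq:count}
\log|\mathcal N(\kappa)|\le\max_{N\in\mathcal N(\kappa)}(\text{total cost of the steps leading to }N)+o(k^2).
\end{equation}

Some steps are handled by Lemma~\ref{l:crude} and~\eqref{eq:nonab} alone. A step above $M_0$ costs at most $(\rho_0+o(k))\log|W|$. A step in characteristic $p>B$ costs at most $(\rho_0+O(k/\log B)+o(k))\log|W|$. The steps in characteristic $2$ between $M_0$ and $M_1$ cost $o(k^2)$ in total.

Consider any other step $W=N_j/N_{j+1}$. For $N_j\le N_i\le M_0$ put
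$$L_i=N_i\cap K\cap\cent\Delta W,$$
and let $L$ be the largest of these groups. Each $L_i/L_{i+1}$ is trivial or isomorphic to $N_i/N_{i+1}$, and the latter always holds when $W$ is small. The non-trivial $L_i/L_{i+1}$ that are $p$-groups, and lie below $M_1$ if $p=2$, are the \textit{rows} of the step.

Suppose for the moment that $p=2$ and $y$ is an involution. We choose, by a fixed rule, compatible $y$-invariant Sylow $2$-subgroups $P_j$ of the groups $M_1/N_j$, and define
$$r_j=\log|P_j:\cent{P_j}y|,\qquad s_j=\log|\cent{P_j}y|,\qquad\Phi_j=r_js_j.$$
All three are non-decreasing in $j$. The model for $\Phi_j$ is the count of unitriangular involutions of degree $r+s$ over $\F_2$ with fixed space of dimension $s$, of which there are about $2^{rs}$.

Identify $L/L_j$ with $LN_j/N_j$, let $P=P_j\cap(L/L_j)$, and let $D\le L$ be the preimage of $\cent Py$. The elements $\varphi([u,y])$, for $u\in DN_j$, form a subspace between $[W,y]$ and $W^y$ of dimension at most $r_{j+1}-r_j$. Enlarge it to a subspace $W_0\le W^y$ of exactly this dimension, and fix a splitting with $W_0=[W,y]\oplus W_-$. There are at most $4\cdot2^{w_-w_+}$ choices for $W_0$. Since $r_{j+1}-r_j=w_0+w_-$ and $s_{j+1}-s_j=w_0+w_+$,
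\begin{equation}\label{eq:Phi}
\Phi_{j+1}-\Phi_j=(r_j+s_j)w_0+s_jw_-+r_jw_++w_-w_++w_0(w-w_0).
\end{equation}

For a row $X=L_i/L_{i+1}$ of dimension $x$, let $\Omega\subseteq X^y$ be the set of images of those commutators $[g,y]$, with $g\in P$, that lie in $L_i/L_j$. Let $J\le X^y$ be the image of $D\cap L_i$. Put $x_-=x-\log|\Omega|$ and $x_+=x-\dim J$. The same definitions make sense for every factor of the filtration of $P$ by the $L_i$, and give non-negative integers. Over all these factors, the numbers $|\Omega|$ multiply to $|P:\cent Py|$ and the numbers $|J|$ to $|\cent Py|$. Summing over the rows, we get
\begin{equation}\label{eq:sums}
\sum x\le r_j+s_j,\qquad\sum x_-\le s_j,\qquad\sum x_+\le r_j.
\end{equation}

Let $Y=\Hom(X,W)$. Define $\zeta(X)$ to be the maximum of
$$\dim_F\{\eta\in Z^1(\Gamma,Y\otimes F)\mid\eta(y)_-\text{ vanishes on }I_-,\ \eta(y)_+\text{ vanishes on }I_+\}-xw,$$
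over the finite fields $F$ of characteristic $2$ and the subspaces $I_\pm\le X^y\otimes F$ of dimension $x-x_\pm$. Here $\eta(y)_\pm$ is the component of $\eta(y)$ with values in $W_\pm\otimes F$. Finally put
$$U_j=\{\psi\in\Hom_\Gamma(L_j,W)\mid\psi([u,y])\in W_0\text{ for all }u\in D\}.$$

For the other types of chart, put $\zeta(X)=\dim Z^1(\Gamma,Y)-xw$ and $U_j=\Hom_\Gamma(L_j,W)$, and read $w_-w_+$ as $0$. In all cases, let $U_i$ consist of the $\psi\in\Hom_\Gamma(L_i,A)$ whose restriction to $L_j$ lies in $U_j$.

\begin{lemma}\label{l:row}
For every row $X=L_i/L_{i+1}$,
$$\log_p|U_{i+1}|-\log_p|U_i|\le\zeta(X)+O(xw/B).$$
\end{lemma}
\begin{proof}
The kernel of $U_i\to U_{i+1}$ is $\Hom_\Gamma(X,W)$, and the cokernel is a group $\mathcal S\le\cE(X,A)$ of symbols. The coboundaries in $Z^1(\Gamma,Y)$ have dimension $xw-\dim\Hom_\Gamma(X,W)$, and satisfy the conditions defining $\zeta(X)$. So we must bound $\mathcal S$ by the part of $H^1(\Gamma,Y)$ that satisfies those conditions.

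If $A$ is a lift, the elements of $U_{i+1}$ are killed by $p^{k+1}$. Hence $\mathcal S$ lies in the group $\cE$ of extensions in which all $p$th powers belong to $pA$. The abelian extensions in $\cE$ form $H^1(\Gamma,Y)$. If $A=W$, put $\cE=\cE(X,W)$. Then $H^1(\Gamma,Y)$ has index at most $|\Hom_\Gamma(X,W)|=p^{O(x)}$ in the group of abelian extensions. As $w>B$, this index is absorbed by the error term, and we ignore it below.

For $\xi\in\cE$, let $\beta_\xi\colon X\times X\to W$ be its commutator map. Let $g\in\Gamma$ centralise $A$ and map to an element of $L_i$ with image $v$ in $X$. If $\xi$ is a symbol and $\hat u$ is a preimage of $u\in X$ in the extension, then
\begin{equation}\label{eq:inner}
\hat u^{-1}\hat u^g=\beta_\xi(u,v).
\end{equation}
For $p$ odd, Baer's addition $\hat u+\hat v=\hat u\hat v[\hat v,\hat u]^{1/2}$ maps $\cE$ homomorphically to its abelian part. By~\eqref{eq:inner} this map is injective on $\mathcal S$, and the lemma follows.

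Let $p=2$. We assume that $y$ is an involution; in type $(3,3)$ one simply omits the references to $\tau^\pm$. For $u\in X^y$ put
$$\tau_\xi^+(u)=(\hat u^{-1}\hat u^y)_+\in W_+,\qquad\tau_\xi^-(u)=(\hat u^y\hat u)_-\in W_-.$$
These do not depend on $\hat u$ and are additive in $\xi$. The function $\tau^+_\xi$ is additive, and $\tau^-_\xi$ is quadratic with polar form $(\beta_\xi)_-$. For the class of a cocycle $\eta$, they are the restrictions of $\eta(y)_\pm$. If $\xi\in\mathcal S$, then $\tau_\xi^+$ vanishes on $J$ by the definition of $U_j$, and $\tau_\xi^-$ vanishes on $\Omega$ because $y$ inverts every $[g,y]$. Thus the abelian symbols obey the required bound.

Let $F=\End_\Delta(X)$, $|F|=2^e$ and $x=e\delta$. If $\delta>B$, then the invariant bilinear maps form the space $\Hom_\Gamma(X,Y)$, of dimension $O(xw/\delta)$, and we are done. Suppose that $e,\delta\le B$, and that $\beta_\xi\ne0$ for a symbol $\xi$. Then $w=O(B^4)$ by irreducibility. The elements with square in $W$ form a $\Gamma$-invariant subgroup of the extension that covers $X$ and whose order is bounded in terms of $B$. By~\eqref{eq:inner} and the choice of $B'$, this subgroup is abelian, a contradiction.

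It remains to treat $\delta\le B<e$. Here $M_1$ centralises $X$, so $\Omega$ is a subgroup. Let $\mathcal O$ be the unramified extension of the $2$-adic integers with residue field $F$. The group $F^\times$ acts on $\cE$ through $X$ and has odd order, so $\cE\otimes\mathcal O$ is a direct sum of eigenspaces. Write $\xi_\alpha$ for the component of $\xi$ belonging to the character $\lambda\mapsto\lambda^{2^\alpha}$, with $\alpha$ taken modulo $e$. Similarly, an additive $F$-valued function $\ell$ has \textit{type} $\alpha$ if $\ell(\lambda u)=\lambda^{2^\alpha}\ell(u)$, and a bilinear map is a sum of terms of types $(\alpha,\gamma)$. We extend $\beta$, $\tau^\pm$ and~\eqref{eq:inner} linearly over $\mathcal O$. For $\xi\in\mathcal S\otimes\mathcal O$, equation~\eqref{eq:inner} and the symmetry of $\beta_\xi$ give:
\begin{equation}\label{eq:types}
\text{if $\xi_\alpha=0$, then $\beta_\xi$ has no term of type $(\alpha,\gamma)$ or $(\gamma,\alpha)$.}
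\end{equation}
In particular, if all $\xi_\alpha$ vanish, then $\xi$ is abelian, and hence zero.

The $e$ eigenspaces above have equal length, and $\log|\cE|=O(xw)$. So, at a loss of $O(xw/B)$ in length, we may restrict to the $\xi$ with $\xi_e=0$. Filter these by the least $\alpha\in\{1,\dots,e-1\}$ with $\xi_\alpha\ne0$. By~\eqref{eq:types}, $\beta_\xi$ involves only the types $\alpha,\dots,e-1$. The commutator map of $\xi_\alpha$ is the term of $\beta_\xi$ of type $(\alpha-1,\alpha-1)$, so the leading component $\xi_\alpha$ is abelian.

For a subgroup $Z\le X^y$, let $Z_\alpha$ be the space of additive functions of type $\alpha$ on $X^y$ that vanish on $Z$ after adding suitable functions of types $\alpha+1,\dots,e$. Then $Z_1\oplus\dots\oplus Z_e$ is the annihilator of a subspace of $X^y\otimes F$ of dimension $\dim_{\F_2}Z$. Let $I_+$ and $I_-$ be the subspaces arising in this way from $J$ and $\Omega$.

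Clearly the coordinates of $\tau^+_{\xi_\alpha}$ lie in $J_\alpha$. A coordinate of $\tau^-_\xi$ has the form $\ell+q$, where $\ell$ is the corresponding coordinate of $\tau^-_{\xi_\alpha}$ and $q$ is a quadratic form in additive functions of types $\alpha,\dots,e-1$. Since $\ell+q$ vanishes on the subgroup $\Omega$, the polar form of $q$ vanishes on $\Omega\otimes F$. So, on $\Omega$, the form $q$ is the square of a sum of functions of types $\alpha,\dots,e-1$. Squaring raises the type by one, whence $\ell\in\Omega_\alpha$. Therefore all leading components satisfy the conditions given by $I_\pm$, and summing over $\alpha$ proves the lemma.
\end{proof}

The proof applies equally to $\Gamma=\Delta_0$, with any involution $y$, when $A=W$. It also shows that, if $A=W$ and all symbols are abelian, then
\begin{equation}\label{eq:abelianrow}
\log|U_{i+1}|-\log|U_i|\le\zeta(X)+\dim\Hom_\Gamma(X,W)
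\end{equation}
for elementary abelian $2$-groups $X$ and $W$, irreducible or not.

We can now estimate the cost. Let $U$ be the first of the groups $U_i$, defined on $L$. Its rank is at most $\dim\Hom_\Gamma(L,W)\le(\rho_0+o(k))w$, by Lemma~\ref{l:crude}(c) and (d), and $|pU|\le2^{k/B}$ by Lemma~\ref{l:top}(b). The factors $L_i/L_{i+1}$ that are not rows contribute $o(k)w$, by Lemma~\ref{l:crude}(b) and~\eqref{eq:nonab}. The restriction of $\varphi$ to $L_j$ lies in $U_j$, and $N_j/L_j$ has bounded rank. Thus the cost of the step is at most
\begin{equation}\label{eq:cost}
w_-w_++(\log p)\sum_X\zeta(X)+\bigl(\rho_0+O(k/B)+o(k)\bigr)\log|W|,
\end{equation}
where $X$ runs over the rows.

\begin{proof}[Proof of Proposition~$\ref{p:normal}$]
Put $b_p=\log|M:N|_p$. We add up the first two terms of~\eqref{eq:cost} for each prime.

In type $(2,\infty)$, a cocycle consists of an arbitrary $\eta(t)\in Y$ and of $\eta(y)\in Y^y$. As $\dim\Hom_{\langle y\rangle}(X,W_*)=xw_0$, the admissible $\eta(y)$ form a space of dimension at most
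\begin{equation}\label{eq:f}
f(X)=xw_0+x_-w_-+x_+w_+.
\end{equation}
So $\zeta(X)\le f(X)$. By~\eqref{eq:Phi} and~\eqref{eq:sums},
\begin{equation}\label{eq:telescope}
w_-w_++\sum_Xf(X)\le\Phi_{j+1}-\Phi_j-w_0(w-w_0).
\end{equation}
The sum over all steps is therefore at most the final value of $\Phi$, which is at most $b_2^2/4$.

If $g$ has order $m$ coprime to $p$, then $\dim Z^1(\langle g\rangle,Y)=\dim[Y,g]$. This is a symmetric bilinear function of the eigenvalue multiplicities of $g$ on $X$ and $W$, and it is at most $(1-1/m)x^2$ when $X=W$. We apply this to the direct sum of all the factors concerned.

In type $(4,\infty)$ we have $\zeta(X)=\dim[Y,y]\ge0$. So the total for $p$ is at most $3b_p^2/(8\log p)\le0.24b_p^2$.

In type $(3,3)$ we have $\zeta(X)=\dim[Y,y]+\dim[Y,t]-xw\ge-\dim\Hom_\Gamma(X,W)$. An earlier $2$-factor below $M_1$ can fail to be a row only if $w>B$, so including such factors in the sum loses only $O(kw/B)$. The total is then at most $b_2^2/6+O(k^2/B)+o(k^2)$.

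Since $\sum_pb_p\le\kappa$ and $B$ is arbitrary, both parts follow from~\eqref{eq:count}.
\end{proof}

\section{Normal subgroups of amalgams with an extra involution}\label{s:gap}
In this section $\Delta_0=E*\langle b\rangle$, where $|E|=4$ and $b$ has order $2$.

\begin{proposition}\label{p:gap}
There is an absolute constant $\sigma>0$ such that, under {\rm(M1)}, we have $\log|\mathcal N(k)|\le(1/4-\sigma)k^2$ for all large $k$.
\end{proposition}

If $a\in E$ is an involution and $c\in E\setminus\langle a\rangle$, then $\langle a,cb\rangle$ has index $2$ in $\Delta_0$. If $E=\langle c\rangle$, then $\Delta_0=\langle b,c\rangle$. Call \textit{basic} the involutions of $E$, and also $b$ when $E$ is cyclic. Each basic involution is thus the generator $y$ of a chart of type $(2,\infty)$, and has its own functions $r$, $s$ and $\Phi$. We fix all these charts, and we are free to change chart from step to step.

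We begin with two estimates for $\Gamma=\Delta_0$ and $y=a\in E$. If $X$ is a cyclic $\F_2\Delta_0$-module, then $[X,E]+[X,b]$ has codimension at most $1$. So $X$ is generated over $E$ by $\dim[X,b]+1$ elements, and in particular $\dim[X,b]\ge x/4-1$.

\begin{lemma}\label{l:linear}
Let $0<\theta\le1/100$, let $W$ be a cyclic $\F_2\Delta_0$-module with $w\ge50/\theta$, and define $\zeta$ using $\Gamma=\Delta_0$ and an involution $y=a\in E$.
\begin{enumerate}
\item[(a)] We always have $\zeta(X)\le f(X)+\dim\Hom_{\Delta_0}(X,W)$. If $\dim[W,a']\ge\theta w$ for every involution $a'\in E$, and $X$ is cyclic with $x\ge50/\theta$, then $\zeta(X)\le f(X)-\theta xw/7$.
\item[(b)] If $\dim[W,a]<\theta w$, then there is a sign, independent of $X$, such that
$$\zeta(X)\le f(X)-x_\pm w/5+3\theta xw\qquad\text{and}\qquad w_\pm\ge w/5.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A cocycle on $E$ is determined by $\eta(a)$ up to an element of $Y^E$, and $\eta(b)\in Y^b$. Hence
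$$\zeta(X)\le f(X)+\dim Y^E+\dim Y^b-xw,$$
which gives the first assertion. For the second, put $h=\dim[X,b]\le x/2$. Then
$$xw-\dim Y^b=hw+(x-2h)\dim[W,b]\ge hw+(x-2h)\theta w.$$
Filter $X$ by $h+1$ cyclic $E$-modules, some possibly zero. At most $x/3$ of them have dimension at least $3$. Each of the others is centralised by an involution of $E$, so its $E$-homomorphisms into $W$ form a space of dimension at most $(1-\theta)w$. Thus $\dim Y^E\le(h+1)w-(h-x/3)\theta w$, and
$$f(X)-\zeta(X)\ge(2x/3-h)\theta w-w\ge\theta xw/7.$$

(b) Choose $c\in E\setminus\langle a\rangle$. Since $W$ is cyclic, $\dim[W,b]+\dim[W,c]+w_0\ge w-1$. Therefore
$$\dim W^b+\dim W^c\le w+w_0+1,\qquad\dim[W_-,c]+\dim[W_+,c]\ge\dim[W,c]-2w_0\ge2w/5.$$
Choose the sign so that $\dim[W_\pm,c]\ge w/5$.

For $S\le W_-\oplus W_+$, consider the $\eta\in Z^1(E,W)$ with $\eta(a)\in[W,a]+S$. If $E$ is not cyclic, then $\eta(c)\in W^c$, and $\eta(c)=0$ forces $[\eta(a),c]=0$. If $E$ is cyclic, then $\eta(a)$ determines $\eta(c)$ modulo $W^c$, and $[\eta(a),c]\in[W,a]$. In both cases these cocycles form a space of dimension at most
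$$\dim W^c+2w_0+\dim S-\dim[S,c].$$
Now take a full $E$-invariant flag in the dual of $X\otimes F$. It filters $Y\otimes F$ by $x$ copies of $W\otimes F$. On each copy, the conditions given by $I_\pm$ induce a condition of the kind just considered, with $S$ a sum of some of $W_-$ and $W_+$. The summand $W_\pm$ occurs at the $x_\pm$ places where the intersection of the flag with the annihilator of $I_\pm$ grows. Adding up, and using $\dim Y^b\le x\dim W^b$, we obtain $\zeta(X)\le f(X)-x_\pm w/5+x(2w_0+1)$.
\end{proof}

We shall also use series that are not chief series. Given a series for $N$, call a set of its elementary abelian $2$-factors below $M_1$ \textit{$\varepsilon$-regular} if the following holds. For each $W$ in the set, and for each of our choices of $\Gamma$ and of an involution $y$, the cost of $W$ is at most $w_-w_++\sum\zeta(X)+\varepsilon kw$, and moreover $\sum\dim\Hom_\Gamma(X,W)\le\varepsilon kw$. Both sums are over the rows that belong to the set.

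\begin{lemma}\label{l:saving}
For every $\nu>0$ there are $\varepsilon(\nu),\sigma(\nu)>0$ with the following property. Let $\varepsilon\le\varepsilon(\nu)$, and suppose that an $\varepsilon$-regular set contains cyclic modules, each of dimension at least $1/\varepsilon$, of total dimension at least $\nu k$. Then the steps in the set can be made at a total cost of at most $(\log|M:N|_2)^2/4-\sigma(\nu)k^2$.
\end{lemma}
\begin{proof}
By~\eqref{eq:telescope} and Lemma~\ref{l:linear}(a), each step in the set costs at most the increment of $\Phi$, up to errors totalling $2\varepsilon k^2$. We need to save a further positive multiple of $k^2$.

Put $m=\nu k/4$, $\lambda=(\nu/4)^2/1000$ and $\theta=\lambda/30$. Divide the given cyclic modules $W$ into at most four classes. One class has $\dim[W,a]\ge\theta w$ for all involutions $a\in E$, and for each such $a$ there is a class with $\dim[W,a]<\theta w$. Fix a class of total dimension at least $m$.

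Suppose that some member has $w\ge m/4$. There is a basic involution for which $w_0\ge w/5$, because $\dim[W,b]\ge w/4-1$ and $\dim[W,E]\ge w/2-1$. Using it throughout, we save $w_0(w-w_0)\ge w^2/10$ by~\eqref{eq:telescope}. So assume that all members have $w<m/4$.

For the first class, use $\Gamma=\Delta_0$ and any involution $a\in E$. Let $X$ and $W$ be members, with $X$ before $W$. If $X$ is a row for $W$, we save $\theta xw/7$ by Lemma~\ref{l:linear}(a). If it is not, the first inequality in~\eqref{eq:sums} improves by $x$, and we save $xw_0\ge\theta xw$. Altogether we save at least $\theta m^2/28$.

For the class of an involution $a$, choose $j_0$ so that the members before $j_0$ and those after $j_0$ both have total dimension at least $m/4$. Let $r$ and $s$ refer to $a$. If $r_{j_0},s_{j_0}\ge\lambda k$, use $\Gamma=\Delta_0$ and $a$ throughout. By Lemma~\ref{l:linear}(b), \eqref{eq:Phi} and~\eqref{eq:sums}, each member after $j_0$ saves at least $\lambda kw/5-3\theta kw=\lambda kw/10$.

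Otherwise, use $a$ up to $j_0$, where $\Phi_{j_0}\le\lambda k^2=m^2/1000$, and then switch to another basic involution $y$. Every member has $\dim[W,y]\ge w/5$. So, for $y$, both $r_{j_0}$ and $s_{j_0}$ are at least $m/20$, and $\Phi_{j_0}\ge m^2/400$. The switch saves at least $m^2/1000$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{p:gap}$]
Choose a small absolute constant $\nu$, and then choose $B$ large in terms of $\nu$. We bound the total cost for each $N$. The \textit{mass} of a set of factors is the logarithm of the product of their orders.

\smallskip

\noindent\textsc{Case 1: }The chief factors in $M_0/N$ that are not $2$-groups have mass at least $\nu k$.

\smallskip

\noindent By Fact~\eqref{f:simple}, the odd part of $|M:N|$ is $2^u$ with $\nu k/2\le u\le k$. The proof of Proposition~\ref{p:normal} bounds the total cost by $(k-u)^2/4+0.24u^2+O(k^2/\log B)+o(k^2)$, which suffices.

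\smallskip

\noindent\textsc{Case 2: }The $2$-chief factors in $M_0/N$ of dimension greater than $B$ have mass at least $\nu k$.

\smallskip

\noindent By~\eqref{eq:cost}, the $2$-chief factors below $M_1$ satisfy the cost estimate required for $O(1/B)$-regularity. The condition on $\Hom_\Gamma(X,W)$ holds when $w>B$. It is needed in Lemma~\ref{l:saving} only at steps made with $\Gamma=\Delta_0$, and for $w\le B$ we use instead the chart belonging to the same involution, where $\zeta\le f$. So the lemma applies with $\nu/2$. Adding the odd primes, the total cost is at most $(1/4-\sigma(\nu/2))k^2+O(k^2/\log B)+o(k^2)$.

\smallskip

\noindent\textsc{Case 3: }Neither of the above holds.

\smallskip

\noindent We take $M_1=M_0$ and build a coarser series for $M_0/N$. Let $K_0$ be the common centraliser in $\Delta_0$ of the irreducible $\F_2\Delta_0$-modules of dimension at most $B$. Let $T=\lceil1/\nu\rceil$, and let $K_T$ be the term of the lower exponent-$2$ central series of $K_0$ reached after $T$ steps. We may assume that $K$ lies in the image of $K_T$.

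Starting from $M_0$, pass from a term $R$ to $[R,K_0]R^2N$ if this is smaller than $R$, and call the factor a \textit{layer}. If it is not smaller, descend by one chief factor, and call that factor \textit{exceptional}. An exceptional factor is not a $2$-group of dimension at most $B$, so these factors have mass at most $2\nu k$.

Suppose that a layer immediately follows an exceptional factor $X=R/R'$. For every irreducible $\F_2[\Delta_0/K_0]$-module $W$ we have $\Hom_{\Delta_0}(R/N,W)=0$. Hence Lemma~\ref{l:crude}(b) gives $\dim\Hom_{\Delta_0}(R'/N,W)=O(w\log|X|)$. So the layer is generated as a module by $O(\log|X|)$ elements. A layer at the very top is boundedly generated, because $\rho(M_0)$ is bounded.

Number the layers consecutively, and choose a residue class modulo $T$ whose layers have mass at most $k/T$. Cut each run of layers just above the layers in this class. The resulting blocks have at most $T$ layers each, so they are centralised by $K_T$. As $M_0\le KN$, they are abelian, of exponent at most $2^T$. Since $K_0$ acts on a block as a $2$-group, generators of its top layer lift to module generators of the block. Adding one generator at a time, we refine the blocks into $O(\nu k)$ cyclic modules $V$, each of order at most $2^{T|\Delta_0:K_T|}$.

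The modules $2^iV/2^{i+1}V$ are cyclic, and their dimensions do not increase with $i$. Those of dimension at least $\nu^{-1/2}$ become factors of our series, and are called \textit{wide}. What remains of $V$ has rank less than $\nu^{-1/2}$; it becomes a single factor, called \textit{narrow}. There are at most $\sqrt\nu k$ wide factors, and the ranks of the narrow factors add up to $O(\sqrt\nu k)$. Each of these factors has boundedly many possible module structures, so~\eqref{eq:count} is still valid.

By Lemma~\ref{l:crude}, an exceptional step $X$ costs $O(k\log|X|)$. A narrow step $V$ costs $O(k\operatorname{rank}V)+\rho(M_0)\log|V|$; to see this, apply part (b) of that lemma along a chief series starting at $M_0$. Together these steps cost $O(\sqrt\nu k^2)$.

For a wide step $W$, we repeat the derivation of~\eqref{eq:cost} with $A=W$. When $B'$ is large enough, \eqref{eq:inner} shows that all symbols of wide or narrow rows are abelian. A wide row $X$ is cyclic, so $\dim\Hom_\Gamma(X,W)=O(w)$, and by~\eqref{eq:abelianrow} it contributes at most $\zeta(X)+O(w)$. By~\eqref{eq:E}, a narrow row contributes $O(w\operatorname{rank}X)$. An exceptional factor contributes $O(w\log|X|)$. Hence the wide factors form an $O(\sqrt\nu)$-regular set.

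If their mass is at least $k/2$, then they cost at most $(1/4-\sigma(1/2))k^2$ by Lemma~\ref{l:saving}. If not, the bounds $f(X)\le xw$ and $w_-w_+\le w^2/2$ show that they cost at most $k^2/8+O(\sqrt\nu k^2)$. The constants in $O(\sqrt\nu k^2)$ are absolute, so in either case the result follows for small $\nu$.
\end{proof}

\section{Asymptotic enumeration of cubic vertex-transitive graphs}\label{s:graphs}
We first describe the groups that are not arc-transitive. The next lemma is a weak form of Djokovi\'c's description of the corresponding amalgams~\cite{Dj}, and we include a proof.

\begin{lemma}\label{l:amalgam}
Let $\Sigma$ be a cubic vertex-transitive graph that is neither arc-transitive nor a $\mathrm{GRR}$, and let $G=\Aut(\Sigma)$. Then $G=\langle E,b\rangle$, where $E=\langle z,c\rangle$ has order $4$ and $z,b$ are involutions, with the following property. Put $t=cb$ and $z_i=z^{t^i}$. For some $s\ge1$, the group $\langle z_0,\dots,z_{s-1}\rangle$ is a vertex-stabiliser, and $|\langle z_0,\dots,z_{i-1}\rangle|=2^i$ for $i\le s$. Moreover, $\Sigma$ is determined by $(G,z,c,b,s)$.
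\end{lemma}
\begin{proof}
The stabiliser $H_0=G_v$ fixes one neighbour $v'$ of $v$ and swaps the other two. Let $u$ be one of the latter and put $H_1=G_{vu}$. The two orbits of $G$ on arcs have different sizes, so there are elements $c_0$ swapping $v,v'$ and $c_1$ swapping $v,u$. We read the index of $c_i$ modulo $2$. For $i=0$ the following holds:
\begin{center}
$|H_i:H_{i+1}|=2$, $G=\langle H_i,c_0,c_1\rangle$, and $c_j$ normalises $H_j$ with $c_j^2\in H_j$ for $j=i,i+1$.
\end{center}
Suppose that this holds for $i$ and that $H_{i+1}\ne1$. As $H_{i+1}$ is not normal in $G$, it is not normalised by $c_i$. Put $H_{i+2}=H_{i+1}\cap H_{i+1}^{c_i}$. Then $H_i=\langle H_{i+1},H_{i+1}^{c_i}\rangle$, and $c_i$ swaps two generators of the four-group $H_i/H_{i+2}$. Multiplying $c_i$ by an element of $H_i$, we can arrange that $c_i^2\in H_{i+2}$. This does not affect the earlier steps, and the statement now holds for $i+1$.

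Eventually $H_s=1$. Let $H_{s-1}=\langle z\rangle$, $c=c_{s-1}$ and $b=c_s$. Then $c$ centralises $z$, $c^2\in\langle z\rangle$ and $b^2=1$. Since $t^c\in\{t^{-1},t^{-1}z\}$, for $i,j\ge0$ the group $\langle z_{-i},\dots,z_j\rangle$ is conjugated by $c$ to $\langle z_{-j},\dots,z_i\rangle$, and by $b=c^{-1}t$ to $\langle z_{1-j},\dots,z_{1+i}\rangle$. By induction, $H_{s-i}$ is generated by $i$ consecutive elements $z_j$. Finally, $\Sigma$ is the coset graph defined by $H_0$, $c_0$ and $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrm:upper}$]
Let $k=\lceil\log n\rceil+1$. We first count the arc-transitive graphs. Let $\Delta_0$ be one of the groups in Fact~\eqref{f:DM}. Take elements of order $3$ rotating the neighbourhoods of two adjacent vertices. They generate an edge-transitive subgroup, which has finite index. So does one of them together with an element of order dividing $4$ reversing that edge. Thus $\Delta_0$ has charts of types $(3,3)$ and $(4,\infty)$. By Proposition~\ref{p:normal}(b), there are at most $2^{0.24k^2+o(k^2)}$ arc-transitive graphs.

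Now let $\Sigma$ be as in Lemma~\ref{l:amalgam}. By Fact~\eqref{f:PSV}, we may assume that $s\le k$. We fix $s$ and the isomorphism type of $E$, and write $G=\Delta_0/N$ with $\Delta_0=E*\langle b\rangle$. The subgroup $\langle z,t\rangle$ has index $2$ in $\Delta_0$. We replace $N$ by $N\cap\langle z,t\rangle$ and $G$ by the corresponding quotient. This changes the count by a factor $2^{O(k)}$, and $|G|\le2^{k+s}$.

Choose $\delta>0$ with $(1/4-\sigma)(1+\delta)^2<1/4$. If $s\le\delta k$, then Proposition~\ref{p:gap} with $M=\Delta=\Delta_0$ gives the required bound. So assume that $s>\delta k$.

Let $H=\langle z_0,\dots,z_{s-1}\rangle\le G$ and $Z=\langle z_i\mid i\in\Z\rangle\trianglelefteq G$. Let $\Delta$ be the quotient of $\Delta_0$ obtained by imposing the relations that $z_0,\dots,z_{s-1}$ satisfy in $H$. For $R\trianglelefteq G$, write $\widetilde R$ for its preimage in $\Delta$.

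\smallskip

\noindent\textsc{Claim: }If $R\trianglelefteq G$ and $R\cap H\ne1$, then $Z\le HR$ and $\rho(\widetilde R)\le3$.

\smallskip

\noindent Take the least $i<s$ for which $\langle z_0,\dots,z_i\rangle$ meets $R$ non-trivially. Modulo $R$, the element $z_i$ is a word in $z_0,\dots,z_{i-1}$. Impose this one relation on $\Delta$. In the resulting group, the finite subgroup $\langle z_0,\dots,z_{i-1}\rangle$ is normalised by $t$, so it is the normal closure of $z$. It embeds in $G/R$. Hence the image of $\widetilde R$ embeds in a dihedral group, and is $2$-generated.~$_\blacksquare$

\smallskip

Choose $R\le Z$ minimal among the normal subgroups of $G$ that meet $H$ non-trivially, and let $R/R_1$ be a chief factor of $G$. Then $R_1\cap H=1$, so $R/R_1$ has even order.

\smallskip

\noindent\textsc{Case 1: }$R/R_1$ is non-abelian.

\smallskip

\noindent Let $T=\cent G{R/R_1}$. As $ZT/T$ is not a $2$-group, the claim gives $T\cap H=1$. Thus $|T|\le2^k$. The homomorphism $\Delta_0\to\Aut(R/R_1)$ determines both $\Delta$ and $\widetilde T$, and there are $2^{O(k\log k)}$ choices for it. Since $RT/T$ is a non-abelian chief factor, the claim and Lemma~\ref{l:crude}(d) give $\rho(\widetilde T)=O(1)$. By Proposition~\ref{p:gap} with $M=\widetilde T$, there are at most $2^{(1/4-\sigma)k^2}$ choices for $N$.

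\smallskip

\noindent\textsc{Case 2: }$R/R_1$ is a $2$-group.

\smallskip

\noindent By the claim, $Z/R_1$ is a $2$-group. Let $T/R_1$ be its Frattini subgroup, and let $V=Z/T$ have dimension $m$. As $V$ is a cyclic $\F_2\langle t\rangle$-module, $z_0,\dots,z_{m-1}$ form a basis of $V$, and hence generate $Z/R_1$. Since $|Z/R_1|\ge2^s$, we get $m\ge s$. So $H$ embeds in $V$. In particular, $H$ is elementary abelian and $\Delta$ depends only on $s$ and $E$. Moreover $\log|T|\le k+s-m$.

Put $\Delta^+=\langle z,t\rangle\le\Delta$, and let $q$ be the order of $t$ modulo $Z$. The quotient $\Delta^+/\widetilde T$ is determined by $m$, $q$ and the two relations that express $z_m$ and $t^q$ in terms of the basis. So there are $2^{O(k)}$ choices for $\widetilde T$. We show that, in $\Delta^+$,
\begin{equation}\label{eq:rho}
\rho(\widetilde T)\le\max(m/2-s,0)+O(1).
\end{equation}

Let $W$ be an irreducible $\Delta^+/\widetilde T$-module. In odd characteristic, $H^2(\Delta^+/\widetilde T,W)\cong H^2(\Z/q\Z,W^V)$ has dimension at most $\dim W$, which is enough. In characteristic $2$, it suffices to show that $\varphi\in\Hom_{\Delta^+}(\widetilde T,W)$ is zero whenever it vanishes on the two relators above and on $[z_0,z_i]$ for $s\le i\le m/2$.

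For such a $\varphi$, the $z_i$ generate a $2$-subgroup $\overline Z$ of $\Delta^+/\ker\varphi$. This subgroup is generated by $m$ involutions and has abelianisation $V$. In it, $z_i$ and $z_j$ commute whenever $|i-j|\le m/2$. Suppose that $\overline Z$ is non-abelian. An eigenvector of $t$ in $\Hom(\gamma_2(\overline Z)/\gamma_3(\overline Z),\overline\F_2)$ gives a non-zero alternating form $\omega$ on $V\otimes\overline\F_2$, which $t$ preserves up to a scalar. Let $l>0$ be least with $\omega(z_0,z_l)\ne0$, so that $l>m/2$. The Gram matrix of $z_0,\dots,z_{2l-1}$ has two zero diagonal blocks and two invertible triangular off-diagonal blocks. Hence $2l\le m$, a contradiction. Thus $\overline Z\cong V$, so $|\Delta^+:\ker\varphi|\le2^mq$ and $\varphi=0$. This proves~\eqref{eq:rho}.

If $m\le2s$, then $\rho(\widetilde T)=O(1)$ in $\Delta^+$, and therefore also in $\Delta$. As $|T|\le2^k$, Proposition~\ref{p:gap} applies as in Case~1. If $m>2s$, we apply Proposition~\ref{p:normal}(a) to $\Delta^+$ and $M=\widetilde T$, under (M2), with $\kappa=k+s-m$. Up to $o(k^2)$, the logarithm of the number of choices for $N$ is at most
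$$\Bigl(\frac m2-s\Bigr)\kappa+\frac{\kappa^2}4\le\frac{(\kappa+m-2s)^2}4=\frac{(k-s)^2}4\le\frac{(1-\delta)^2k^2}4.$$

In every case, the coefficient of $k^2$ is bounded by an absolute constant smaller than $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrm:lower}$ and Corollary~$\ref{cor:main}$]
By Theorem~\ref{thrm:upper}, all but a vanishing proportion of the graphs in Proposition~\ref{p:lower} are GRRs. This proves Theorem~\ref{thrm:lower}. Dividing the bound of Theorem~\ref{thrm:upper} by that of Theorem~\ref{thrm:lower} gives both assertions of the corollary, with a smaller constant $c$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} L.~Babai, C.~D.~Godsil, On the automorphism groups of almost all Cayley graphs, \textit{European J. Combin.} \textbf{3} (1982), 9--15.
\bibitem{CL} M.~Conder, P.~Lorimer, Automorphism groups of symmetric graphs of valency $3$, \textit{J. Combin. Theory Ser. B} \textbf{47} (1989), 60--72.
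\bibitem{CP} M.~Conder, P.~Poto\v{c}nik, Edge-transitive cubic graphs: cataloguing and enumeration, arXiv:2502.02250.
\bibitem{Dj} D.~\v{Z}.~Djokovi\'c, A class of finite group-amalgams, \textit{Proc. Amer. Math. Soc.} \textbf{80} (1980), 22--26.
\bibitem{DM} D.~\v{Z}.~Djokovi\'c, G.~L.~Miller, Regular groups of automorphisms of cubic graphs, \textit{J. Combin. Theory Ser. B} \textbf{29} (1980), 195--230.
\bibitem{DFS} J.-L.~Du, Y.-Q.~Feng, P.~Spiga, On the existence and the enumeration of bipartite regular representations of Cayley graphs over abelian groups, arXiv:2001.03916.
\bibitem{GNY} W.~Gasch\"utz, J.~Neub\"user, Ti Yen, \"Uber den Multiplikator von $p$-Gruppen, \textit{Math. Z.} \textbf{100} (1967), 93--96.
\bibitem{GKKL} R.~Guralnick, W.~M.~Kantor, M.~Kassabov, A.~Lubotzky, Presentations of finite simple groups: profinite and cohomological aspects, \textit{Groups Geom. Dyn.} \textbf{1} (2007), 469--523; arXiv:0711.2817.
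\bibitem{Jaikin} A.~Jaikin-Zapirain, The number of finite $p$-groups with bounded number of generators, in \textit{Finite Groups 2003}, de Gruyter, Berlin, 2004, 209--217.
\bibitem{KLST} W.~Kimmerle, R.~Lyons, R.~Sandling, D.~N.~Teague, Composition factors from the group ring and Artin's theorem on orders of simple groups, \textit{Proc. London Math. Soc. (3)} \textbf{60} (1990), 89--122.
\bibitem{LP} M.~J.~Larsen, R.~Pink, Finite subgroups of algebraic groups, \textit{J. Amer. Math. Soc.} \textbf{24} (2011), 1105--1158.
\bibitem{Lub} A.~Lubotzky, Enumerating boundedly generated finite groups, \textit{J. Algebra} \textbf{238} (2001), 194--199.
\bibitem{LM} A.~Lubotzky, A.~Mann, Powerful $p$-groups. I. Finite groups, \textit{J. Algebra} \textbf{105} (1987), 484--505.
\bibitem{Mann} A.~Mann, Enumerating finite groups and their defining relations, \textit{J. Group Theory} \textbf{1} (1998), 59--64.
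\bibitem{MP} B.~D.~McKay, C.~E.~Praeger, Vertex-transitive graphs which are not Cayley graphs, I, \textit{J. Austral. Math. Soc. Ser. A} \textbf{56} (1994), 53--63.
\bibitem{MS} J.~Morris, P.~Spiga, Asymptotic enumeration of Cayley digraphs, arXiv:1811.07709.
\bibitem{PSV} P.~Poto\v{c}nik, P.~Spiga, G.~Verret, Asymptotic enumeration of vertex-transitive graphs of fixed valency, arXiv:1210.5736.
\bibitem{PSV2} P.~Poto\v{c}nik, P.~Spiga, G.~Verret, Bounding the order of the vertex-stabiliser in $3$-valent vertex-transitive and $4$-valent arc-transitive graphs, arXiv:1010.2546.
\bibitem{SX} N.~Su, B.~Xia, Almost all vertex-transitive graphs and digraphs are Cayley, arXiv:2611.23641.
\bibitem{XZ} B.~Xia, S.~Zheng, Asymptotic enumeration of graphical regular representations, arXiv:2212.01875.
\end{thebibliography}

\end{document}
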